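\documentclass[10pt,a4paper]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\gperp}{{[\perp]}}
\newcommand{\product}{[\cdot\,,\cdot]}
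\newcommand{\sap}{\sigma_{ap}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\LARGE\bf Normal operators in Krein spaces\\[2mm] on arbitrary sets of positive type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.6cm}\hrule\vspace{.4cm}
\noindent{\bf Abstract}

\vspace{.3cm}\noindent
We characterize the sets of positive type on which a bounded normal operator $N$ in a Krein space has a local spectral function. No condition is imposed on the real or the imaginary part of $N$. For each compact set of positive type the maximal spectral subspace exists and is a Hilbert space. The dimension of $\ker(N^+-\ol\la)/\ker(N-\la)$ is constant on each connected set of positive type, and a local spectral function exists on a set of positive type if and only if this dimension is zero in the interior of the set. Every value of the dimension occurs, which answers a question of F.~Philipp in the negative. If the dimension is finite, a local spectral theorem relative to the approximate point spectrum remains true. If it is infinite, there may be a disc of spectral points of positive type which carries no spectral subspace at all.
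\vspace{.4cm}\hrule

\section*{Introduction}
A bounded operator $N$ in a Krein space $(\cH,\product)$ is called normal if it commutes with its Krein space adjoint $N^+$. Spectral theorems for such operators usually rest on global restrictions, such as a finite rank of indefiniteness \cite{LS} or definitizability \cite{K}. For selfadjoint operators there is also a purely local theory. It is based on the spectral points of positive type from \cite{LaMM}, at which all approximate eigenvectors are uniformly positive. Langer, Markus and Matsaev \cite{LMM} proved that a bounded selfadjoint operator in a Krein space has a local spectral function on every interval of positive type.

Two papers extend this to normal operators. Philipp, Strauss and Trunk \cite[Theorem 3.2]{PST} construct a local spectral function on closed rectangles of positive type under three global assumptions: $\Re N$ has real spectrum, $\Im N$ has real spectrum, and the resolvent of $\Im N$ has growth of finite order. Philipp \cite{P} needs no global assumption, but he requires every spectral point $\la$ of the set to be of {\it two-sided} positive type, that is, $\la$ is of positive type for $N$ and $\ol\la$ is of positive type for $N^+$. He shows that on open sets this is also necessary. He further proves that positive type implies two-sided positive type on spectral sets and in Pontryagin spaces, and he leaves open whether this implication is always true. To our knowledge, these are the strongest results on the problem so far.

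In this paper we assume positive type only. Let $\Omega$ be the largest set of positive type with respect to $N$; it is open. We first show that every compact set $K\subset\Omega$ has a maximal spectral subspace, that this subspace is a Hilbert space with respect to $\product$, and that $N$ is normal in it. Hence {\it every} normal operator has a canonical projection-valued measure $E$ on $\Omega$ (Theorem \ref{t:measure}). Whether $E$ is a local spectral function is decided by the {\it defect}
$$
d(\la)=\dim\big(\ker(N^+-\ol\la)/\ker(N-\la)\big),\qquad\la\in\Omega .
$$
Our main result, Theorem \ref{t:main}, says that $d$ is constant on each component of $\Omega$, and that $N$ has a local spectral function of positive type on a set $S\subset\Omega$ if and only if $d=0$ in the interior of $S$. Thus, for a rectangle of positive type, it is necessary and sufficient that the two kernels coincide at one single point. In particular, it suffices that the rectangle meets the resolvent set. On components with finite defect, $E$ still localizes the approximate point spectrum.

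This clarifies the role of each assumption in \cite{PST}. The growth condition is superfluous, and both parts of $N$ may have countably many non-real spectral points (Theorem \ref{t:parts}). If only one of the two parts has real spectrum, the approximate point spectrum is still localized, but a local spectral function need not exist. The corresponding example also gives a negative answer to the question in \cite{P} (Theorem \ref{t:ex1}). If both assumptions on the spectra are dropped, then $E$ may vanish on a disc consisting entirely of spectral points of positive type (Theorem \ref{t:ex2}). All results have counterparts for negative type, obtained by changing the sign of $\product$.

\section{Definitions and auxiliary estimates}
We fix a fundamental symmetry $J$ of the Krein space $(\cH,\product)$ and use the Hilbert space norm $\|x\|=[Jx,x]^{1/2}$. Then $|[x,y]|\le\|x\|\|y\|$, and $\|T^+\|=\|T\|$ for $T\in L(\cH)$. Subspaces are closed. The $\product$-orthogonal companion of a subspace $\cL$ is $\cL^\gperp=J\cL^\perp$, so that $\cL^{\gperp\gperp}=\cL$ and
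\begin{equation}\label{e:dist}
\dist(x,\cL)=\sup\{|[x,y]| : y\in\cL^\gperp,\ \|y\|\le1\}.
\end{equation}
A subspace $\cL$ is {\it neutral} if $\product$ vanishes on it, and {\it uniformly positive} if $[x,x]\ge\delta\|x\|^2$ on $\cL$ for some $\delta>0$. In the latter case $(\cL,\product)$ is a Hilbert space, $\cL$ is the range of a selfadjoint projection, and $\cL^\gperp$ is a Krein space.

Throughout, $N\in L(\cH)$ is normal, $\Re N=(N+N^+)/2$ and $\Im N=(N-N^+)/2i$. We abbreviate
$$
N_\la:=N-\la,\qquad N_\la^+:=N^+-\ol\la .
$$
Normality gives
\begin{equation}\label{e:iso}
[N_\la x,N_\la y]=[N_\la^+x,N_\la^+y],\qquad x,y\in\cH,\ \la\in\C .
\end{equation}
The approximate point spectrum $\sap(T)$ of a bounded operator $T$ is the set of all $\la$ for which $T-\la$ is not bounded below. It contains $\partial\sigma(T)$.

\begin{definition}
The set $\sigma_+(N)$ of {\it spectral points of positive type} consists of those $\la\in\sap(N)$ for which $\|x_n\|=1$ and $N_\la x_n\to0$ imply $\liminf_n[x_n,x_n]>0$. The subsets of
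$$
\Omega=\Omega(N):=\sigma_+(N)\cup(\C\setminus\sap(N))
$$
are said to be {\it of positive type}. As in \cite{P}, we put $\sigma_{++}(N):=\{\la\in\sigma_+(N):\ol\la\in\sigma_+(N^+)\}$.
\end{definition}

For $S\subset\C$ let $\cB(S)$ be the family of all Borel sets $Q$ with $\ol Q\subset S$. The following notion is the one used in \cite{PST,P}.

\begin{definition}\label{d:lsf}
A map $E:\cB(S)\to L(\cH)$ is a {\it local spectral function of positive type} of $N$ on $S$ if it has the following properties for all $Q,Q_k\in\cB(S)$.
\begin{enumerate}
\item[(i)] $E(Q)$ is a selfadjoint projection with uniformly positive range.
\item[(ii)] $E(Q_1\cap Q_2)=E(Q_1)E(Q_2)$.
\item[(iii)] If $Q$ is the disjoint union of $Q_1,Q_2,\dots$, then $E(Q)=\sum_kE(Q_k)$ strongly.
\item[(iv)] $E(Q)$ commutes with each bounded operator which commutes with $N$.
\item[(v)] $\sigma(N|E(Q)\cH)\subset\ol{\sigma(N)\cap Q}$.
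\item[(vi)] $\sigma(N|(I-E(Q))\cH)\subset\ol{\sigma(N)\setminus Q}$.
\end{enumerate}
\end{definition}

The {\it maximal spectral subspace} of $N$ for a compact set $K$ is, if it exists, the largest $N$-invariant subspace $\cL$ with $\sigma(N|\cL)\subset K$. In Section \ref{s:defect} we use the following theorem of Philipp \cite[Theorem 3.1]{P}. The equivalence of its hypothesis with two-sided positive type, and the selfadjointness of the projections, are shown in \cite[Section 2]{P}.

\begin{theorem}\label{t:P}
Let $S$ be a Borel set with $\la\in\Omega(N)$ and $\ol\la\in\Omega(N^+)$ for all $\la\in S$. Then $N$ has a local spectral function of positive type on $S$. Its value at a compact set $K\subset S$ projects onto the maximal spectral subspace of $N$ for $K$.
\end{theorem}

We also need the projection property of the joint approximate point spectrum, see \cite{Bu,SZ}.

\begin{lemma}\label{l:joint}
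If $A$ and $B$ are commuting bounded operators in a Hilbert space and $s\in\sap(A)$, then there are $t\in\C$ and unit vectors $x_n$ with $(A-s)x_n\to0$ and $(B-t)x_n\to0$.
\end{lemma}

\begin{lemma}\label{l:ineq}
The set $\Omega$ is open. A compact set $K$ lies in $\Omega$ if and only if there are $\delta,c>0$ such that
\begin{equation}\label{e:basic}
\delta\|x\|^2\le[x,x]+c\|N_\la x\|^2,\qquad x\in\cH,\ \la\in K .
\end{equation}
\end{lemma}
\begin{proof}
Let $K\subset\Omega$. By \cite[Lemma 2.4]{PST} there are $\veps,\delta>0$ such that, for all $\la$ in a neighbourhood of $K$, the inequality $\|N_\la x\|\le\veps\|x\|$ implies $[x,x]\ge\delta\|x\|^2$. Hence $\Omega$ is open, and \eqref{e:basic} holds with $c=(1+\delta)/\veps^2$. The converse is immediate.
\end{proof}

Part (a) of the next lemma is a quantitative form of the observation in \cite[Section 2]{P} that approximate eigensequences of $N$ at a point of positive type are approximate eigensequences of $N^+$.

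\begin{lemma}\label{l:est}
For each compact $K\subset\Omega$ there is $C>0$ such that the following holds for all $\la\in K$.
\begin{enumerate}
\item[{\rm(a)}] $\|N_\la^+x\|\le C\|N_\la x\|$ for all $x\in\cH$. In particular, $\ker N_\la\subset\ker N_\la^+$.
\item[{\rm(b)}] $\|x\|\le C\|N_\la x\|$ whenever $[x,x]=0$.
\item[{\rm(c)}] $\ker N_\la$ is uniformly positive, and the selfadjoint projection $P_\la$ onto it satisfies $\|I-P_\la\|\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply \eqref{e:basic} to the vector $N_\la^+x$ and use \eqref{e:iso}:
$$
\delta\|N_\la^+x\|^2\le[N_\la x,N_\la x]+c\|N_\la^+N_\la x\|^2\le(1+c\|N_\la\|^2)\|N_\la x\|^2 .
$$
This proves (a). Assertion (b) and the uniform positivity of $\ker N_\la$ are read off from \eqref{e:basic}. Finally, $\delta\|P_\la x\|^2\le[P_\la x,P_\la x]=[P_\la x,x]$ yields $\|P_\la\|\le1/\delta$.
\end{proof}

\section{Spectral subspaces for sets of positive type}
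In this section nothing is assumed about $N$ beyond normality. The inequality in Lemma \ref{l:est}(a) resembles the definition of an $M$-hyponormal operator, with $N^+$ in the place of the Hilbert space adjoint. The first proposition adapts ideas from the local spectral theory of hyponormal and $M$-hyponormal operators, see Stampfli \cite{S}, Radjabalipour \cite{R} and Putinar \cite{Pu}.

\begin{proposition}\label{p:max}
For each compact set $K\subset\Omega$ the maximal spectral subspace $\cH_K$ of $N$ exists. It is invariant under every bounded operator which commutes with $N$.
\end{proposition}
\begin{proof}
We may assume that $K$ is non-empty. Let $\cH_K$ be the linear manifold of all $x\in\cH$ for which there is a holomorphic function $f:\C\setminus K\to\cH$ with $N_zf(z)=x$ for all $z\notin K$. It is invariant under all operators commuting with $N$, and it contains each invariant subspace $\cL$ with $\sigma(N|\cL)\subset K$. We have to show that $\cH_K$ is closed and that $\sigma(N|\cH_K)\subset K$.

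Choose $\varrho>0$ such that $K':=\{z:\dist(z,K)\le2\varrho\}\subset\Omega$, and let $C$ be the constant of Lemma \ref{l:est} for $K'$. Let $x$ and $f$ be as above and let $0<r<\dist(w,K)\le\varrho$. On the circle $|z-w|=r$ we have $\ol z=\ol w+r^2/(z-w)$. Therefore
$$
\frac1{2\pi i}\int_{|z-w|=r}(N^+-\ol z)f(z)\,dz=-r^2f(w).
$$
By Lemma \ref{l:est}(a) the integrand has norm at most $C\|x\|$, and so $\|f(w)\|\le C\|x\|/r$. We let $r$ tend to $\dist(w,K)$. Since $f$ vanishes at infinity, we can also apply the maximum principle on $\{z:\dist(z,K)>\varrho\}$. This gives
\begin{equation}\label{e:locres}
\|f(w)\|\le\frac{C\|x\|}{\min\{\varrho,\dist(w,K)\}},\qquad w\notin K .
\end{equation}
Consequently, $f=f_x$ is uniquely determined by $x$ and depends linearly on $x$. If $x_n\in\cH_K$ and $x_n\to x$, then \eqref{e:locres} shows that $(f_{x_n})$ converges locally uniformly. Thus $x\in\cH_K$, and $\cH_K$ is closed.

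Fix $w\notin K$ and $x\in\cH_K$. The function $g(z)=(f_x(z)-f_x(w))/(z-w)$ is holomorphic on $\C\setminus K$ and satisfies $N_zg(z)=f_x(w)$. Hence $x\mapsto f_x(w)$ maps $\cH_K$ into itself and is a right inverse of $N_w|\cH_K$. By uniqueness it commutes with $N$. So $w\in\rho(N|\cH_K)$.
\end{proof}

The space $\cH_K$ is not yet known to be non-degenerate. We prove its positivity by averaging \eqref{e:basic} over the whole plane.

\begin{proposition}\label{p:pos}
For each compact set $K\subset\Omega$ the subspace $\cH_K$ is uniformly positive.
\end{proposition}
\begin{proof}
Let $\cH_K\ne\{0\}$. By Proposition \ref{p:max} the commuting operators $A_1:=\Re N|\cH_K$ and $A_2:=\Im N|\cH_K$ act in $\cH_K$. Suppose that $(A_j-s_j)x_n\to0$, $j=1,2$, for unit vectors $x_n\in\cH_K$. Then $\la:=s_1+is_2$ lies in $K$ and $N_\la x_n\to0$. Lemma \ref{l:est}(a) gives $N_\la^+x_n\to0$. Thus $s_1-is_2=\ol\la$, which means that $s_1$ and $s_2$ are real. By Lemma \ref{l:joint} the sets $\sap(A_j)$ are real, and hence so are the sets $\sigma(A_j)$. Put
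$$
U(t):=\exp(it_1A_1+it_2A_2),\qquad t=(t_1,t_2)\in\R^2 .
$$
The spectral radius formula shows that $\|U(t)\|=O(e^{\gamma|t|})$ for every $\gamma>0$. Moreover, $[U(t)x,U(t)x]=[x,x]$ for $x\in\cH_K$, because $A_1$ and $A_2$ are symmetric with respect to $\product$.

Inequality \eqref{e:basic} holds on a compact neighbourhood of $K$, and outside this neighbourhood the resolvent of $N|\cH_K$ is bounded. After enlarging $c$ we therefore have
\begin{equation}\label{e:global}
\delta\|y\|^2\le[y,y]+c\|N_\la y\|^2\qquad\text{for all }y\in\cH_K\text{ and all }\la\in\C .
\end{equation}
Choose $\eta>0$ with $c\eta^2\le\delta/2$. For $x\in\cH_K$ set $g(t):=e^{-\eta|t|}U(t)x$. This function is locally Lipschitz, and it decays exponentially together with its first derivatives. We have
$$
(\partial_1+i\partial_2)g=iNg-\eta h,\qquad\text{where }\ h(t):=\frac{t_1+it_2}{|t|}\,g(t).
$$
Apply the unitary Fourier transform of $L^2(\R^2,\cH_K)$, with kernel $(2\pi)^{-1}e^{-it\cdot\xi}$, and identify $\xi\in\R^2$ with $\xi_1+i\xi_2$. Then $iN_\xi\wh g(\xi)=\eta\wh h(\xi)$. Plancherel's theorem yields
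$$
\int\|N_\xi\wh g(\xi)\|^2\,d\xi=\eta^2\int\|g\|^2\,dt,\qquad
\int[\wh g,\wh g]\,d\xi=\int[g,g]\,dt=[x,x]\int e^{-2\eta|t|}\,dt .
$$
We insert $y=\wh g(\xi)$ and $\la=\xi$ in \eqref{e:global} and integrate. The result is
$$
\frac\delta2\int e^{-2\eta|t|}\|U(t)x\|^2\,dt\le[x,x]\int e^{-2\eta|t|}\,dt .
$$
Since $\|U(t)x\|\ge\|x\|/\|U(-t)\|$, the left hand side is at least a fixed positive multiple of $\|x\|^2$.
\end{proof}

\begin{theorem}\label{t:measure}
For every normal operator $N$ in a Krein space there is a map $E:\cB(\Omega)\to L(\cH)$ which satisfies {\rm(i)}, {\rm(ii)}, {\rm(iii)} and {\rm(v)} of Definition {\rm\ref{d:lsf}} and has the following properties.
\begin{enumerate}
\item[{\rm(a)}] For compact $K\subset\Omega$ the range of $E(K)$ is the maximal spectral subspace $\cH_K$.
\item[{\rm(b)}] $N|E(Q)\cH$ is a normal operator in the Hilbert space $(E(Q)\cH,\product)$, and its spectrum is contained in $\sigma_+(N)$.
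\item[{\rm(c)}] If $B\in L(\cH)$ commutes with $N$, then $E(Q)\cH$ is $B$-invariant. If $B$ also commutes with $N^+$, then it commutes with $E(Q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For compact $K\subset\Omega$ let $\Pi_K$ be the selfadjoint projection onto $\cH_K$. The Hilbert space $(\cH_K,\product)$ is invariant under $N$ and $N^+$. So $N|\cH_K$ is normal in it and has a spectral measure $F_K$. Its spectrum consists of approximate eigenvalues and therefore lies in $K\cap\sigma_+(N)$. If $K\subset K'$ are compact subsets of $\Omega$, maximality gives $\cH_K=F_{K'}(K)\cH_{K'}$, and hence $F_K(Q)\Pi_K=F_{K'}(Q\cap K)\Pi_{K'}$. It follows that, for $Q\in\cB(\Omega)$, the operator
$$
E(Q):=F_K(Q)\Pi_K
$$
is the same for all compact sets $K$ with $Q\cap\sigma(N)\subset K\subset\Omega$. One such set is $\ol Q\cap\sigma(N)$. Now (i)--(iii), (v), (a) and (b) follow from the spectral theorem in $\cH_K$.

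If $B$ commutes with $N$, then it leaves $\cH_K$ invariant, and $B|\cH_K$ commutes with $F_K$ by Fuglede's theorem. If $B$ also commutes with $N^+$, then $B^+$ leaves $\cH_K$ invariant too, so that $B$ commutes with $\Pi_K$. This proves (c).
\end{proof}

\begin{remark}
Theorem \ref{t:measure} shows that every $N$-invariant subspace $\cL$ with $\sigma(N|\cL)\subset\Omega$ is uniformly positive. For the Riesz--Dunford subspace of a spectral set this is the second main result of \cite{P}.
\end{remark}

\section{The defect and the local spectral function}\label{s:defect}
From now on $E$ is the map from Theorem \ref{t:measure}. It remains to find out what $N$ does on the complementary subspaces $(I-E(Q))\cH$.

\begin{definition}
For $\la\in\Omega$ put
$$
\cD_\la:=\ker N_\la^+\cap(\ker N_\la)^\gperp,\qquad d(\la):=\dim\cD_\la\in\{0,1,\dots,\infty\}.
$$
We call $d(\la)$ the {\it defect} of $N$ at $\la$, and we say that $\la$ is {\it tame} if $N_\la\cD_\la=\cD_\la$.
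\end{definition}

By Lemma \ref{l:est}, $\ker N_\la^+$ is the direct $\product$-orthogonal sum of $\ker N_\la$ and $\cD_\la$. The subspace $\cD_\la$ is $N$-invariant, and $N_\la$ is injective on it. Hence {\it every point of finite defect is tame}. By \eqref{e:iso}, $\product$ vanishes on $N_\la\cD_\la$. In particular, $\cD_\la$ is neutral if $\la$ is tame.

The following lemma reverses the inequality of Lemma \ref{l:est}(a) modulo $\cD_\la$. It is essential that the constant does not depend on $\la$.

\begin{lemma}\label{l:reverse}
For each compact $K\subset\Omega$ there is $C'>0$ such that
\begin{equation}\label{e:reverse}
\dist(N_\la x,\cD_\la)\le C'\|N_\la^+x\|,\qquad x\in\cH,\ \la\in K .
\end{equation}
Moreover, a point $\la\in\Omega$ has defect zero if and only if $\ol\la\in\Omega(N^+)$.
\end{lemma}
\begin{proof}
By \eqref{e:iso} and Lemma \ref{l:est}(a),
$$
|[N_\la x,N_\la u]|=|[N_\la^+x,N_\la^+u]|\le C\|N_\la^+x\|\,\|N_\la u\|,\qquad u\in\cH .
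$$
Let $y\in\cD_\la^\gperp$. Then $(I-P_\la)y$ is orthogonal to $\ker N_\la$ and to $\cD_\la$, so it belongs to $(\ker N_\la^+)^\gperp=\ol{\ran N_\la}$. Also $[N_\la x,P_\la y]=0$, since $P_\la y\in\ker N_\la^+$. Thus
$$
|[N_\la x,y]|=|[N_\la x,(I-P_\la)y]|\le C^2\|N_\la^+x\|\,\|y\| ,
$$
and \eqref{e:dist} gives \eqref{e:reverse}.

If $d(\la)=0$, then \eqref{e:basic} and \eqref{e:reverse} show that $\ol\la\in\Omega(N^+)$. Conversely, if $\ol\la\in\Omega(N^+)$, then Lemma \ref{l:est}(a), applied to $N^+$, gives $\ker N_\la^+\subset\ker N_\la$.
\end{proof}

\begin{lemma}\label{l:closed}
The set of tame points is relatively closed in $\Omega$.
\end{lemma}
\begin{proof}
Let $\la_n$ be tame points with $\la_n\to\la\in\Omega$. We use the constants of Lemmas \ref{l:est} and \ref{l:reverse} for the compact set $\{\la,\la_1,\la_2,\dots\}$. Let $x\in\cD_\la$. Then
$$
\dist(N_{\la_n}x,\cD_{\la_n})\le C'\|N_{\la_n}^+x\|=C'|\la_n-\la|\,\|x\|\to0 .
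$$
As $\cD_{\la_n}=N_{\la_n}^2\cD_{\la_n}$, there are $u_n\in\cD_{\la_n}$ with $N_{\la_n}^2u_n\to N_\la x$. The spaces $\cD_{\la_n}$ are neutral, so Lemma \ref{l:est}(b) gives $\|u_n\|\le C^2\|N_{\la_n}^2u_n\|$. Hence a subsequence of $(u_n)$ has a weak limit $u$. It satisfies $N_\la^+u=0$ and $N_\la^2u=N_\la x$. The vector $v:=(I-P_\la)u$ lies in $\cD_\la$, and $N_\la(x-N_\la v)=0$. Since $N_\la$ is injective on $\cD_\la$, we obtain $x=N_\la v$.
\end{proof}

The next proposition is the central step. Its proof factors out a neutral subspace which carries the whole defect.

\begin{proposition}\label{p:split}
Let $\la$ be tame and let $D\subset\Omega$ be a closed disc of positive radius with centre $\la$. Then $N_\la$ is bounded below on $\cH_D^\gperp$. Furthermore, all points $\mu$ in some neighbourhood of $\la$ are tame and satisfy $d(\mu)=d(\la)$.
\end{proposition}
\begin{proof}
The restriction $\wt N$ of $N$ to the Krein space $\cH_D^\gperp$ is normal, $D\subset\Omega(\wt N)$, and the maximal spectral subspace of $\wt N$ for $D$ is trivial. For $\mu\in D$ we have $\ker N_\mu\subset\cH_D$, and the kernels of $N_\mu$ and $N_\mu^+$ in the Hilbert space $\cH_D$ coincide. Hence $\cD_\mu=\ker(\wt N^+-\ol\mu)$, and this space is the same for $N$ and for $\wt N$. We may therefore replace $N$ by $\wt N-\la$ and assume that
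$$
\la=0,\qquad\cH_D=\{0\},\qquad\cD_\mu=\ker N_\mu^+\ \ (\mu\in D),\qquad N\cD_0=\cD_0 .
$$
We proceed in three steps.

{\bf 1.} Put $\cM_k:=\ker(N^+)^k$ for $k\ge1$, and let $\cM$ be the closure of $\bigcup_k\cM_k$. This subspace is invariant under $N$ and $N^+$. We show that
\begin{equation}\label{e:M}
\cM\text{ is neutral},\qquad N|\cM\text{ is invertible},\qquad N^+\cM=\cM .
\end{equation}
By Lemma \ref{l:est}(a) there is $X\in L(\cH)$ with $N^+=XN$. Then $N=N^+X^+$, and so $\ran N\subset\ran N^+$ (this is the argument of Douglas \cite{D}). We claim that, for all $k\ge1$,
\begin{equation}\label{e:Mk}
N\cM_k=\cM_k\quad\text{and}\quad N^+\cM_{k+1}=\cM_k .
\end{equation}
The first identity implies $\cM_k\subset\ran N^+$ and hence the second one. For $k=1$ the first identity is our assumption. Suppose that \eqref{e:Mk} holds for $k$, and let $x\in\cM_{k+1}$. Then $N^+x\in\cM_k=NN^+\cM_{k+1}$, say $N^+x=N^+Nz$ with $z\in\cM_{k+1}$. Thus $x-Nz\in\cM_1=N\cM_1$, and $x\in N\cM_{k+1}$. This proves \eqref{e:Mk}.

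The space $\cM_k=N^k\cM_k$ is orthogonal to $\ker(N^+)^k=\cM_k$. Hence $\cM$ is neutral, and $N|\cM$ is bounded below by Lemma \ref{l:est}(b). By \eqref{e:Mk} both $N|\cM$ and $N^+|\cM$ have dense range in $\cM$. In particular, $N|\cM$ is invertible. Let $x\in\cM$. By \eqref{e:reverse} and $N\cD_0=\cD_0$ there is $m\in\cD_0$ with $\|N(x-m)\|\le C'\|N^+x\|$. The vector $x-m$ is neutral, so $\|x-m\|\le CC'\|N^+x\|$. As $\cD_0=\ker(N^+|\cM)$, the range of $N^+|\cM$ is closed, and \eqref{e:M} follows.

{\bf 2.} We show that $N|\cM^\gperp$ is invertible. Since $\cM$ is neutral, we have $\cM^\gperp=\cM\oplus(\cM\oplus J\cM)^\perp$, where the last summand is $J$-invariant. Therefore $\wh\cH:=\cM^\gperp/\cM$, with the induced inner product and the quotient norm, is a Krein space. The operator $N$ induces a normal operator $\wh N$ in $\wh\cH$, whose adjoint is induced by $N^+$.

Let $\wh x\in\wh\cH$. Because $N\cM=\cM$, the class $\wh x$ has a representative $x$ with $\|Nx\|=\|\wh N\wh x\|$. Hence \eqref{e:basic} gives
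$$
\delta\|\wh x\|^2\le[\wh x,\wh x]+c\|\wh N\wh x\|^2 .
$$
Because $N^+\cM=\cM$, there is also a representative $x'$ with $\|N^+x'\|=\|\wh N^+\wh x\|$. Hence \eqref{e:reverse} gives
$$
\|\wh N\wh x\|=\dist(Nx',\cM)\le\dist(Nx',\cD_0)\le C'\|\wh N^+\wh x\| .
$$
These two estimates show that $0$ belongs to the open sets $\Omega(\wh N)$ and $\Omega(\wh N^+)$. Choose a closed disc $D'\subset D$ around $0$ which lies in both sets and does not meet $\sigma(N|\cM)$. By Theorem \ref{t:P}, $\wh N$ has a local spectral function $\wh E$ of positive type on $D'$.

Let $\cL\subset\cM^\gperp$ be the preimage of $\wh\cL:=\wh E(D')\wh\cH$. It is $N$-invariant. Recall that if two of the three operators induced by $N_\mu$ in $\cM$, $\cL$ and $\cL/\cM$ are invertible, then so is the third. Thus $\sigma(N|\cL)$ is contained in the union of the disjoint compact sets $\sigma(N|\cM)$ and $D'$. The Riesz--Dunford subspace of $N|\cL$ for the part in $D'$ is contained in $\cH_D=\{0\}$. So $D'$ meets neither $\sigma(N|\cL)$ nor $\sigma(N|\cM)$, and therefore it does not meet $\sigma(\wh N|\wh\cL)$. But $\sigma(\wh N|\wh\cL)\subset D'$ by (v), whence $\wh\cL=\{0\}$. Now (vi) gives $0\in\rho(\wh N)$. Together with \eqref{e:M} this shows that $N|\cM^\gperp$ is invertible.

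{\bf 3.} By \eqref{e:M} and the open mapping theorem there is $\kappa>0$ such that each $m\in\cM$ equals $N^+m'$ for some $m'\in\cM$ with $\|m'\|\le\kappa\|m\|$. Then $|[x,m]|=|[Nx,m']|\le\kappa\|Nx\|\|m\|$ for all $x\in\cH$, and \eqref{e:dist} yields
$$
\dist(x,\cM^\gperp)\le\kappa\|Nx\| .
$$
If $Nx_n\to0$, there are thus $y_n\in\cM^\gperp$ with $x_n-y_n\to0$. Then $Ny_n\to0$, and step 2 gives $y_n\to0$. Hence $N$ is bounded below.

For small $|\mu|$ the operator $N_\mu$ is bounded below as well, and its range has the same codimension as that of $N$. This means that $d(\mu)=d(0)$. For small $|\mu|$ the restrictions $N_\mu|\cM$ and $N_\mu|\cM^\gperp$ are also invertible. From $\cM^\gperp\subset\ran N_\mu$ we get $\cD_\mu=(\ran N_\mu)^\gperp\subset\cM$. The inverse of $N_\mu|\cM$ commutes with $N^+|\cM$ and so maps $\cD_\mu$ into itself. Therefore $\mu$ is tame.
\end{proof}

We can now prove our main result.

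\begin{theorem}\label{t:main}
Let $N$ be a bounded normal operator in a Krein space.
\begin{enumerate}
\item[{\rm(a)}] On each component of $\Omega$ the defect $d$ is constant, and either all points or no points of the component are tame.
\item[{\rm(b)}] Let $S$ be any set of positive type. Then $N$ has a local spectral function of positive type on $S$ if and only if $d(\la)=0$ at every interior point $\la$ of $S$. On the open set $\Omega_0:=\{\la\in\Omega:d(\la)=0\}$ the map $E$ is such a function.
\item[{\rm(c)}] If a component $G$ of $\Omega$ contains a tame point, in particular if it contains a point of finite defect, then
\begin{equation}\label{e:weak}
\sap\big(N|(I-E(Q))\cH\big)\subset\ol{\sap(N)\setminus Q}\qquad\text{for all }Q\in\cB(G).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Lemma \ref{l:closed} and Proposition \ref{p:split} the set of tame points is open and closed in $\Omega$, and $d$ is locally constant on it. At all other points $d=\infty$.

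(b) By (a), the sets $\Omega_0$ and $\Omega_1:=\Omega\setminus\Omega_0$ are open. Clearly, $\Omega_1\subset\sigma(N)$. Lemma \ref{l:reverse} shows that Theorem \ref{t:P} applies to $\Omega_0$. The resulting local spectral function agrees with $E$ on compact sets, since both give the selfadjoint projection onto the maximal spectral subspace. By countable additivity and the uniqueness theorem for measures it agrees with $E$ on $\cB(\Omega_0)$.

Assume that $d=0$ in the interior of $S$. For $Q\in\cB(S)$ we have $Q\cap\Omega_0\in\cB(\Omega_0)$, and we put $F(Q):=E(Q\cap\Omega_0)$. Then $F$ satisfies (i)--(v), and
$$
\sigma\big(N|(I-F(Q))\cH\big)\subset\ol{\sigma(N)\setminus Q}\,\cup\,\ol{Q\cap\Omega_1}.
$$
The open set $\Omega_1$ contains no interior point of $S$. Hence $Q\cap\Omega_1\subset\ol{\Omega_1\setminus S}\subset\ol{\sigma(N)\setminus Q}$, and (vi) holds.

Conversely, let $F$ be a local spectral function of positive type on $S$, and let $D\subset S$ be a closed disc of positive radius with centre $\la$. We argue as in \cite[Section 2]{P}. The selfadjoint projection $F(D)$ commutes with $N$ and $N^+$. In the Krein space $(I-F(D))\cH$ the operator $N_\la$ is invertible by (vi), and so is its adjoint $N_\la^+$. In the Hilbert space $F(D)\cH$ the kernels of $N_\la$ and $N_\la^+$ are equal. Thus $d(\la)=0$.

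(c) Let $Q\in\cB(G)$ and $\la\notin\ol{\sap(N)\setminus Q}$. We must show that $N_\la$ is bounded below on $(I-E(Q))\cH$, and we may assume that $\la\in\sap(N)$. Then $\la\in Q$, and $\la$ is tame by (a). Choose a closed disc $D\subset G$ around $\la$ with $D\cap\sap(N)\subset Q$. The spectrum of $N|\cH_D$ lies in $D\cap\sap(N)$, so $E(D)=E(D\cap Q)=E(D)E(Q)$. Hence $(I-E(Q))\cH\subset\cH_D^\gperp$, and Proposition \ref{p:split} applies.
\end{proof}

\begin{corollary}\label{c:onepoint}
Let $S$ be a connected set of positive type with non-empty interior, for example a non-degenerate closed rectangle. The following statements are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $N$ has a local spectral function of positive type on $S$.
\item[{\rm(b)}] $\ker(N^+-\ol\la)=\ker(N-\la)$ for at least one $\la\in S$.
\item[{\rm(c)}] $S\cap\sigma(N)\subset\sigma_{++}(N)$.
\end{enumerate}
They hold, in particular, if $S$ is not contained in the interior of $\sigma(N)$.
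\end{corollary}
\begin{proof}
The set $S$ lies in one component of $\Omega$. By Theorem \ref{t:main}, each of (a) and (b) says that $d=0$ on this component. If $\la\in\sigma(N)$ and $d(\la)=0$, then $\la\in\sap(N)$, since otherwise $\ker N_\la^+\neq\{0\}=\ker N_\la$. With Lemmas \ref{l:est}(a) and \ref{l:reverse} it follows that $\sigma_{++}(N)=\sigma(N)\cap\Omega_0$. As $\Omega_1\subset\sigma(N)$, statement (c) is equivalent to $S\subset\Omega_0$. The last assertion holds because $\Omega_1$ is an open subset of $\sigma(N)$.
\end{proof}

\begin{remark}
It follows that every boundary point of $\sigma(N)$ which is of positive type is of two-sided positive type. Moreover, if the point spectrum of $N^+$ has no interior points, then $\Omega_1$ is empty, and $E$ is a local spectral function on all of $\Omega$.
\end{remark}

\section{Conditions on the real and the imaginary part}
We return to assumptions of the kind made in \cite{PST}. Part (a) below contains \cite[Theorem 3.2]{PST} and involves no growth condition.

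\begin{theorem}\label{t:parts}
Let $N$ be a bounded normal operator in a Krein space.
\begin{enumerate}
\item[{\rm(a)}] If both $\Re N$ and $\Im N$ have at most countably many non-real spectral points, then $N$ has a local spectral function of positive type on $\Omega$, and $\sigma_+(N)=\sigma_{++}(N)$.
\item[{\rm(b)}] If one of the operators $\Re N$ and $\Im N$ has at most countably many non-real spectral points, then all points of $\Omega$ are tame. Hence \eqref{e:weak} holds on each component of $\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\la\in\Omega$ with $d(\la)>0$, and let $\cN$ be the closure of $N_\la\cD_\la$. This is a non-zero neutral subspace of $\cD_\la$ which is invariant under $N$. On $\cN$ we have $N^+=\ol\la$, so that
\begin{equation}\label{e:affine}
\Re N|\cN=\tfrac12(N+\ol\la)|\cN,\qquad\Im N|\cN=\tfrac1{2i}(N-\ol\la)|\cN .
\end{equation}
By Lemma \ref{l:est}(b), $\la\notin\sap(N|\cN)$.

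(a) Choose $\mu\in\sap(N|\cN)$. By \eqref{e:affine}, $s:=(\mu+\ol\la)/2$ belongs to $\sigma(\Re N)$ and $t:=(\mu-\ol\la)/2i$ belongs to $\sigma(\Im N)$. We have $s+it=\mu\ne\la$ and $s-it=\ol\la$, so $s$ and $t$ are not both real. Hence $\ol\la$ lies in the set
$$
\{s-it:\ s\in\sigma(\Re N),\ t\in\sigma(\Im N),\ (s,t)\notin\R^2\},
$$
which is covered by countably many straight lines. Thus the open set $\Omega_1$ has Lebesgue measure zero and is empty. The assertions follow from Theorem \ref{t:main}(b) and the identity $\sigma_{++}(N)=\sigma(N)\cap\Omega_0$.

(b) Let $A$ be that one of $\Re N$ and $\Im N$ which satisfies the assumption. A horizontal line which meets the compact set $\sigma(A|\cN)$ also meets its boundary, and this boundary is contained in $\sigma(A)$. So only countably many horizontal lines meet $\sigma(A|\cN)$, and this set has no interior points. By \eqref{e:affine} the same is true of $\sigma(N|\cN)$. Therefore $\sigma(N|\cN)=\sap(N|\cN)$, and $N_\la\cN=\cN$. In particular, $N_\la\cD_\la\subset N_\la\cN$. As $N_\la$ is injective on $\cD_\la$, we obtain $\cD_\la=\cN$, and $\la$ is tame.
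\end{proof}

\section{Two counterexamples}
The first example shows that every value of the defect occurs and that $\sigma_+(N)$ and $\sigma_{++}(N)$ can differ. It also shows that the assumption on $\Re N$ cannot be deleted from \cite[Theorem 3.2]{PST} or from Theorem \ref{t:parts}(a).

\begin{theorem}\label{t:ex1}
Let $m\in\{1,2,\dots,\infty\}$ and $G:=\{\la:|\la-2i|<1\}$. There is a normal operator $N$ in a separable Krein space with the following properties.
\begin{enumerate}
\item[{\rm(a)}] $\Im N$ has real spectrum, and $\|(\Im N-z)^{-1}\|\le|\Im z|^{-1}$ for non-real $z$.
\item[{\rm(b)}] $G\subset\sigma_+(N)\setminus\sigma_{++}(N)$, and $d=m$ on $G$.
\end{enumerate}
Consequently, $N$ has no local spectral function of positive type on any subset of $G$ with non-empty interior.
\end{theorem}
\begin{proof}
Let $V$ be the unilateral shift of multiplicity $m$ in a separable Hilbert space $\cG$. We equip $\cG\oplus\cG$ with the usual Krein space inner product $[(x,y),(x',y')]=(x,y')+(y,x')$. The adjoint of a diagonal operator $S\oplus T$ is then $T^*\oplus S^*$, so
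$$
A:=(V+2i)\oplus(V^*-2i)
$$
is selfadjoint. Let $M$ be the multiplication by the variable in the Hilbert space $L^2(G)$ with area measure. The operator $N:=A\oplus M$ is normal in the orthogonal sum of the two spaces. Since $\Im N=0\oplus\Im M$, (a) holds.

Let $\la\in G$. Then $V+2i-\la$ is bounded below and $V^*-2i-\la$ is invertible. Hence $A-\la$ is bounded below, while $\la\in\sap(M)$. This gives $\la\in\sigma_+(N)$ and $\ker N_\la=\{0\}$. The kernel of $N_\la^+$ consists of the vectors $(0,y,0)$ with $V^*y=(\ol\la+2i)y$. As $|\ol\la+2i|<1$, it has dimension $m$. It is neutral, so $\ol\la\notin\sigma_+(N^+)$. The last assertion follows from Theorem \ref{t:main}(b).
\end{proof}

In this example the Hilbert space part of $N$ can still be split off, as Theorem \ref{t:parts}(b) predicts. One might hope that at least \eqref{e:weak} holds for every normal operator. The second example shows that this is false, so that Theorem \ref{t:main}(c) does not extend to all components with infinite defect.

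\begin{theorem}\label{t:ex2}
Let $D:=\{\la:|\la|\le1/4\}$. There is a normal operator $N$ in a separable Krein space such that $D\subset\sigma_+(N)$, but $\{0\}$ is the only $N$-invariant subspace $\cL$ with $\sigma(N|\cL)\subset D$. In particular, $E(D)=0$, and \eqref{e:weak} fails for $Q=D$.
\end{theorem}
\begin{proof}
We first construct normal operators $R_\veps$ in which an eigenvalue of positive type of $R_0$ has disappeared. Then we take a direct sum.

{\bf 1.} Let $\cG$ be a Hilbert space with orthonormal basis $(e_{j,k})_{j,k\ge0}$. Define $S,T,Z\in L(\cG)$ by
$$
Se_{j,k}=e_{j+1,k},\qquad Te_{j,k}=2e_{j,k+1},\qquad Ze_{j,0}=2^{-j-2}e_{0,j+1},\qquad Ze_{j,k}=0\ \ (k\ge1).
$$
Put $u:=e_{0,0}$, regarded also as an operator from $\C$ to $\cG$. Then $\|Z\|=1/4$ and $u\perp\ran S$, and we have
\begin{equation}\label{e:rel}
ST^*=T^*S,\qquad T^*u=0,\qquad T^*Z-ZS^*=\tfrac12uu^* .
\end{equation}
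For the last identity note that $T^*Ze_{j,0}=2^{-j-1}e_{0,j}$ for all $j\ge0$, whereas $ZS^*e_{j,0}$ equals the same vector for $j\ge1$ and vanishes for $j=0$.

Let $\cK:=\cG\oplus\C\oplus\cG$ be the Krein space with the fundamental symmetry $J(x,\xi,y)=(y,\xi,x)$. For $0\le\veps\le1$ consider the following operator and its adjoint $R_\veps^+=JR_\veps^*J$:
$$
R_\veps=\begin{pmatrix}S&\veps u&\veps^2Z\\0&0&0\\0&0&T\end{pmatrix},\qquad
R_\veps^+=\begin{pmatrix}T^*&0&\veps^2Z^*\\0&0&\veps u^*\\0&0&S^*\end{pmatrix}.
$$
Multiplying out, we find
$$
R_\veps R_\veps^+-R_\veps^+R_\veps=
\begin{pmatrix}ST^*-T^*S&-\veps T^*u&\veps^2(uu^*-W-W^*)\\0&0&-\veps u^*T\\0&0&TS^*-S^*T\end{pmatrix},
$$
where $W:=T^*Z-ZS^*$. By \eqref{e:rel} this matrix is zero, so $R_\veps$ is normal.

Let $|\mu|\le1/2$, $w=(x,\xi,y)\in\cK$ and $r:=\|(R_\veps-\mu)w\|$. The third row of $R_\veps-\mu$ gives $\|y\|\le r$. Put $a:=\|Sx+\veps\xi u\|=(\|x\|^2+\veps^2|\xi|^2)^{1/2}$. The first row gives $a\le r+\frac12\|x\|+\frac14\|y\|\le\frac54r+\frac12a$. Thus
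$$
\|y\|\le r,\qquad\|x\|\le3r,\qquad\veps|\xi|\le3r .
$$
In particular, $R_\veps-\mu$ is bounded below if $\veps>0$. Since $\|w\|^2-[w,w]=\|x-y\|^2$, we also obtain the estimate
\begin{equation}\label{e:unif}
\|w\|^2\le[w,w]+16\|(R_\veps-\mu)w\|^2,\qquad|\mu|\le\tfrac12,
\end{equation}
which is uniform in $\veps$.

{\bf 2.} Let $(\la_n)_{n\ge1}$ be a dense sequence in $D$. In the orthogonal sum $\cH$ of countably many copies of $\cK$ define the bounded normal operator
$$
N:=\bigoplus_{n=1}^\infty\,(R_{1/n}+\la_n).
$$
For $\la\in D$ we have $|\la-\la_n|\le1/2$. Summing \eqref{e:unif} over the components, we obtain \eqref{e:basic} on $D$. So $D\subset\Omega$. The unit vector $w_n=(0,1,0)$ in the $n$-th summand satisfies $\|(N-\la_n)w_n\|=1/n$. Every point of $D$ is the limit of a subsequence of $(\la_n)$, and hence $D\subset\sigma_+(N)$.

The projection $\Theta_n$ onto the $n$-th summand commutes with $N$ and $N^+$. By Theorem \ref{t:measure}, the subspace $\Theta_n\cH_D$ reduces the Hilbert space normal operator $N|\cH_D$. Each point of $\sigma(N|\Theta_n\cH_D)$ is therefore an approximate eigenvalue of $R_{1/n}+\la_n$ which lies in $D$. By step 1 there is no such point. Thus $\Theta_n\cH_D=\{0\}$ for all $n$, and $\cH_D=\{0\}$.
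\end{proof}

\begin{remark}
Tameness is sufficient for \eqref{e:weak}, but it is not necessary at the level of a single set $Q$. For $\veps>0$ the operator $R_\veps$ satisfies the inclusion trivially for all $Q$ near $0$, although $\cD_0$ contains the positive vector $(0,1,0)$. Theorem \ref{t:ex2} shows that this property is lost under direct sums, even if the constants in \eqref{e:basic} are uniform.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Bu} J. Bunce, The joint spectrum of commuting nonnormal operators, Proc. Amer. Math. Soc. 29 (1971), 499--505.

\bibitem{D} R.G. Douglas, On majorization, factorization, and range inclusion of operators on Hilbert space, Proc. Amer. Math. Soc. 17 (1966), 413--415.

\bibitem{K} M. Kaltenb\"ack, Spectral theorem for definitizable normal linear operators on Krein spaces, arXiv:1503.02263.

\bibitem{LaMM} P. Lancaster, A. Markus and V. Matsaev, Definitizable operators and quasihyperbolic operator polynomials, J. Funct. Anal. 131 (1995), 1--28.

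\bibitem{LMM} H. Langer, A. Markus and V. Matsaev, Locally definite operators in indefinite inner product spaces, Math. Ann. 308 (1997), 405--424.

\bibitem{LS} H. Langer and F.H. Szafraniec, Bounded normal operators in Pontryagin spaces, Oper. Theory Adv. Appl. 162 (2006), 231--251.

\bibitem{P} F. Philipp, Locally definite normal operators in Krein spaces, J. Funct. Anal. 262 (2012), 4929--4947; arXiv:1106.2579. Numbers refer to the arXiv version.

\bibitem{PST} F. Philipp, V. Strauss and C. Trunk, Local spectral theory for normal operators in Krein spaces, Math. Nachr. 286 (2013), 42--58; arXiv:1204.1479. Numbers refer to the arXiv version.

\bibitem{Pu} M. Putinar, Hyponormal operators are subscalar, J. Operator Theory 12 (1984), 385--395.

\bibitem{R} M. Radjabalipour, On majorization and normality of operators, Proc. Amer. Math. Soc. 62 (1977), 105--110.

\bibitem{SZ} Z. S{\l}odkowski and W. \.Zelazko, On joint spectra of commuting families of operators, Studia Math. 50 (1974), 127--148.

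\bibitem{S} J.G. Stampfli, A local spectral theory for operators. V. Spectral subspaces for hyponormal operators, Trans. Amer. Math. Soc. 217 (1976), 285--296.
\end{thebibliography}
\end{document}
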